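\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eu}{\mathsf{eu}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rank}{\operatorname{rank}}

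\title{Chiral deformation theory for nilpotent slices in simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The affine $W$-algebra at the critical level is a flat family of vertex algebras over its centre, and Arakawa showed that the fibres quantize the arc space of a nilpotent Slodowy variety. We prove that this family is universal whenever the Slodowy slice is the universal Poisson deformation of its nilpotent part, and we identify the universal family for all other non-regular orbits. Thus the chiral quantizations of a nilpotent cone, of a Kleinian singularity, or of any other singular nilpotent Slodowy variety are classified by opers.

As a consequence, the exceptional isomorphisms of nilpotent slices found by Slodowy, Lehn--Namikawa--Sorger and Ambrosio--Topley all lift to surjections between critical $W$-algebras of different types. When the isomorphism comes from folding, the smaller $W$-algebra is the universal equivariant chiral deformation.
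\end{abstract}

\maketitle

\section{Introduction}

By theorems of Namikawa \cite{Na1} and Losev \cite{Lo}, a conical symplectic singularity has a universal Poisson deformation and a universal filtered quantization. This paper concerns a third deformation problem, in which the singularity is replaced by its arc space and associative algebras are replaced by vertex algebras.

Let $\g$ be a complex simple Lie algebra with adjoint group $G$, and let $e\in\g$ be a non-regular nilpotent element. Write $\Ss_e$ for the Slodowy slice at $e$ and $\Nc_e$ for its intersection with the nilpotent cone. This is the whole nilpotent cone when $e=0$, and a Kleinian singularity when $e$ is subregular. Lehn, Namikawa and Sorger \cite{LNS} proved that $\Ss_e\to\g/\!/G$ is the universal Poisson deformation of $\Nc_e$, unless the pair $(\g,e)$ appears on the left of Table~\ref{table}. We call those pairs \emph{exceptional}. Ambrosio, Carnovale, Esposito and Topley \cite{ACET} showed that the finite $W$-algebra is the universal quantization, with the same exceptions.

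In each row of the table the varieties $\Nc_{e_0}$ and $\Nc_e$ are isomorphic. This is due to Slodowy \cite{Slo} in the first three rows and to \cite{LNS} in the last. In type {\sf C}, Ambrosio and Topley \cite{AT} upgraded the analytic isomorphisms of \cite{LNS} to graded Poisson isomorphisms, and studied the resulting equivariant deformation theory.

\begin{table}[ht]
\caption{The exceptional pairs $(\g_0,e_0)$ and their partners $(\g,e)$.}\label{table}
\begin{tabular}{|c|c||c|c|c|}
\hline
$\g_0$ & $e_0$ & $\g$ & $e$ & $\Gamma$\\ \hline
$\mathsf B_n$ & subregular & $\mathsf A_{2n-1}$ & subregular & $\Z/2$\\
$\mathsf F_4$ & subregular & $\mathsf E_6$ & subregular & $\Z/2$\\
$\mathsf G_2$ & subregular & $\mathsf D_4$ & subregular & $\mathfrak S_3$\\
$\mathsf C_{n-1}$ & $(p-1,q-1)$, with $p,q\ge3$ odd & $\mathsf D_n$ & $(p,q)$ & $\Z/2$\\
$\mathsf C_{n-1}$ & $(n-1,n-1)$, with $n\ge4$ even & $\mathsf D_n$ & $(n,n)$ & \\
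$\mathsf G_2$ & orbit of dimension $8$ & $\mathsf C_3$ & $(4,1,1)$ & \\ \hline
\end{tabular}
\end{table}

The ring $\C[J\Nc_e]$ of functions on the arc space is a Poisson vertex algebra. By a \emph{chiral quantization} of $\Nc_e$ we mean a filtered vertex algebra $V$ together with an isomorphism $\gr V\cong\C[J\Nc_e]$. Examples come from the affine $W$-algebra $W(\g,e)$ at the critical level. Arakawa \cite{Ar1} proved that its centre is the Feigin--Frenkel centre $\z(\g)$, which is the ring of functions on opers on the disc for the Langlands dual algebra $\g^\vee$ \cite{FF}. He also proved that its central quotients are simple, and are chiral quantizations of $\Nc_e$. This suggests two questions.
\begin{enumerate}
\item \emph{Does every chiral quantization of $\Nc_e$ come from a critical $W$-algebra?}
\item \emph{Do the isomorphisms in Table~\ref{table} lift to critical $W$-algebras?}
\end{enumerate}

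Chiral quantizations of smooth varieties have been studied for some time: see \cite{GMS} for cotangent bundles, and the recent work of Butson and Nair \cite{BN}, which relates the deformation theory of the arc space of a symplectic variety to de Rham cohomology. The closest result on the second question is due to Creutzig, Dai and Song \cite{CDS}. They used Feigin--Semikhatov duality to show that the simple graded quotients of the two $W$-algebras in the first row of the table are isomorphic. They also record the expectation, communicated by Linshaw, that this isomorphism comes from a surjection of the $W$-algebras themselves. We answer both questions positively for all orbits.

\subsection{Universal chiral deformations and exceptional homomorphisms}
In Section~\ref{ss:functor} we define chiral deformations of $\Nc_e$ over a graded differential algebra $B$ with a chosen element $\hbar$. They include flat families of Poisson vertex algebras, where $\hbar=0$, and Rees algebras of chiral quantizations. The Rees algebra $\W(\g,e)$ of $W(\g,e)$ is a chiral deformation over the Rees algebra $\Zc(\g)$ of $\z(\g)$.

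\begin{Theorem}\label{T:main}
Let $e\in\g$ be a non-regular nilpotent element, with $(\g,e)$ not exceptional. Then $\W(\g,e)$ is the universal chiral deformation of $\Nc_e$. That is, every chiral deformation over $B$ is isomorphic to $B\otimes_{\Zc(\g)}\W(\g,e)$ for a unique morphism $\Zc(\g)\to B$, and the isomorphism is unique.

If $(\g_0,e_0)$ is exceptional with partner $(\g,e)$, then the universal chiral deformation of $\Nc_{e_0}$ is $\W(\g,e)$.
\end{Theorem}

Thus, outside the exceptional cases, the critical $W$-algebra and the Feigin--Frenkel centre are determined by the graded Poisson variety $\Nc_e$ alone.

\begin{Corollary}\label{C:main}
Let $(\g,e)$ be as in the first part of Theorem~\ref{T:main}.
\begin{itemize}
\item[(i)] Every chiral quantization of $\Nc_e$ is the quotient of $W(\g,e)$ by a unique translation invariant character of $\z(\g)$. These form an affine space of dimension $\rank\g$.
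\item[(ii)] On a smooth curve $C$ with a square root of the canonical bundle, the chiral quantizations of $\Nc_e$ are in natural bijection with the $\g^\vee$-opers on $C$.
\item[(iii)] Let $V$ be a $\frac12\Z_{\ge0}$-graded vertex algebra whose associated graded for Li's filtration is $\C[J\Nc_e]$, with the functions on $\Nc_e$ of Kazhdan degree $j$ in conformal weight $j/2$. Then $V$ is the simple graded quotient of $W(\g,e)$.
\end{itemize}
\end{Corollary}

The main point of the proof is that the graded first order deformations of $\C[J\Nc_e]$ all come from Poisson deformations of $\Nc_e$. One cannot simply restrict to the smooth locus, since the arcs based at singular points form a divisor. We show instead that the module containing the Kodaira--Spencer classes is Cohen--Macaulay on each jet scheme. This reduces the study of those classes to a calculation for Kleinian singularities. Deformations of the bracket alone are then controlled by a bound on the degrees of tensors, which we deduce from Kronheimer's hyperk\"ahler metric.

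Our second theorem answers the second question. The first row of part (1) is the surjection expected in \cite{CDS}, and the fourth row of part (2) is the vertex algebra analogue of \cite[Theorem~1.3]{AT}.

\begin{Theorem}\label{T:exc}
Let $(\g_0,e_0)$ and $(\g,e)$ form a row of Table~\ref{table}.
\begin{enumerate}
\item There is a surjection of graded vertex algebras $W(\g,e)\twoheadrightarrow W(\g_0,e_0)$ which maps $\z(\g)$ onto $\z(\g_0)$ and whose kernel is generated by central elements. In particular the simple graded quotients are isomorphic.
\item In the first four rows the kernel is generated by the elements $z-\gamma\cdot z$, with $z\in\z(\g)$ and $\gamma$ in the group $\Gamma$ of diagram automorphisms. Moreover $\W(\g_0,e_0)$ is the universal $\Gamma$-equivariant chiral deformation of $\Nc_{e_0}$.
\end{enumerate}
\end{Theorem}

\subsection{Structure of the paper}
Section~\ref{S:setup} collects facts about slices and their jet schemes, and defines chiral deformations. Section~\ref{S:tensors} contains the bound on degrees of tensors. In Section~\ref{S:KS} we study Kodaira--Spencer classes on the arc space; the key result is Proposition~\ref{P:inv}. The theorems and the corollary are proved in Section~\ref{S:proofs}.

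\subsection{Connections with symplectic duality}
The following comments are not used in the proofs. Passing to Langlands duals turns the rows of Table~\ref{table} into the inclusions
$$\mathfrak{sp}_{2n}\subset\mathfrak{sl}_{2n},\quad \mathsf F_4\subset\mathsf E_6,\quad \mathsf G_2\subset\mathfrak{so}_8,\quad \mathfrak{so}_{2n-1}\subset\mathfrak{so}_{2n},\quad \mathsf G_2\subset\mathfrak{so}_7,$$
all of which carry shared orbits in the sense of Brylinski and Kostant \cite{BK}. It is proposed in \cite[\S1.3]{AT} that the isomorphisms in type {\sf C} are symplectic dual to such shared orbits. Costello, Creutzig and Gaiotto \cite{CCG} have suggested recovering the dual of a singularity from the self-extensions of an associated vertex algebra. Corollary~\ref{C:main}(iii) shows that $\Nc_e$ has a canonical vertex algebra, and Theorem~\ref{T:exc} is what these two proposals together would lead one to expect.

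\section{Chiral deformations of nilpotent Slodowy varieties}\label{S:setup}

\subsection{Conventions}
The ground field is $\C$. For vertex algebras and Poisson vertex algebras we refer to \cite{FB}. We write $\partial$ for the translation operator and $[a_\lambda b]=\sum_{n\ge0}\frac{\lambda^n}{n!}a_{(n)}b$. No conformal vector is assumed. Commutative vertex algebras are identified with differential algebras.

\subsection{The slice and its Poisson deformation theory}\label{ss:slice}
Fix $\g$ of rank $r$, a non-regular nilpotent element $e$ and an $\mathfrak{sl}_2$-triple $(e,h,f)$. Put
$$S=\Ss_e=e+\g^f,\qquad X=\Nc_e,\qquad R=\C[X].$$
The word \emph{degree} refers to the Kazhdan grading, and $\eu$ denotes its Euler vector field. We have $\C[S]=\C[x_1,\dots,x_N]$ with each $x_j$ homogeneous of degree at least $2$, and the Poisson bracket has degree $-2$.

Let $\pi_1,\dots,\pi_r$ be basic invariants of $\g$, of polynomial degrees $d_1\le\dots\le d_{r-1}<d_r$. They restrict to Casimirs on $S$ of degrees $2d_i$, which cut out $X$ as a normal irreducible complete intersection \cite[\S5]{Pr}. Write
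$$X=X^{\reg}\sqcup X^{\sub}\sqcup\Sigma,$$
where the first two pieces consist of the regular and the subregular nilpotent elements. Then $X^{\reg}$ is the smooth locus, it carries a symplectic form $\omega$ of degree $2$, and $\Sigma$ has codimension at least $4$. The Springer resolution restricts to a crepant semismall resolution of $X$.

We use the theorem of Lehn, Namikawa and Sorger in the following graded form.

\begin{Theorem}[{\cite[Theorems~1.2, 1.3]{LNS}, \cite[Theorem~2.2]{AT}}]\label{T:LNS}
Suppose $(\g,e)$ is not exceptional. Let $\mathcal A$ be a graded Poisson deformation of $R$ over a finitely generated graded algebra $B$ with $B_0=\C$. Then the projection $\C[S]\to R$ lifts to a graded Poisson homomorphism $\C[S]\to\mathcal A$ sending each $\pi_i$ into $B$. The images of the $\pi_i$ do not depend on the choice of such a lift.
\end{Theorem}

\subsection{Arc spaces}
Write $J_nY$ for the scheme of $n$-jets of $Y$, write $JY$ for the arc space, and put $a^{(k)}=\partial^ka$. Then
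$$\C[JS]=\C[x_j^{(k)}\mid k\ge0],\qquad P:=\C[JX]=\C[JS]/(\pi_i^{(k)}\mid k\ge0).$$
We extend the degree so that $\partial$ has degree $0$. There is a second grading $P=\bigoplus_{w\ge0}P^w$ by \emph{jet weight}, for which $P^0=R$ and $\partial$ has weight $1$.

Both rings are Poisson vertex algebras, with $\{a_\lambda b\}=\{a,b\}$ for $a,b$ of jet weight $0$. For $a\in R$ write $\{a_\lambda\,\cdot\,\}=\sum_{n\ge0}\frac{\lambda^n}{n!}a_{[n]}$. Then $a_{[n]}$ is a derivation of $P$ which lowers jet weight by $n$.

\begin{Lemma}\label{L:jets}
Each $J_nX$ is a reduced irreducible complete intersection of dimension $(n+1)(N-r)$. In particular $P$ is a domain. The jets based in $\Sigma$ have codimension at least $2$ in $J_nX$.
\end{Lemma}

\begin{proof}
Since $X$ is a complete intersection with rational singularities, the first claim is Musta\c t\u a's theorem \cite[Theorem~0.1 and \S1]{Mu}. By semismallness the preimage of $\Sigma$ in the crepant resolution has codimension at least $2$. Hence the minimal log discrepancy of $X$ along $\Sigma$ is at least $2$. By inversion of adjunction \cite[Theorem~1.1]{EM} the same holds for the pair $(S,rX)$. The description of minimal log discrepancies by jets \cite[\S2]{EMY} now shows that the $n$-jets of $X$ based in $\Sigma$ have codimension at least $(n+1)r+2$ in $J_nS$.
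\end{proof}

\subsection{Chiral deformations}\label{ss:functor}
A \emph{base} is a commutative algebra $B=\bigoplus_{d\ge0}B_d$ with a derivation $\partial$ of degree $0$ and an element $\hbar\in B_2$ such that $\partial\hbar=0$. Morphisms of bases preserve all of this structure. We put $B_+=\bigoplus_{d>0}B_d$. No finiteness condition is imposed, and $B_0$ is arbitrary.

A \emph{chiral deformation of $X$ over $B$} consists of the following data.
\begin{itemize}
\item[(a)] A vertex algebra $\V=\bigoplus_{j\ge0}\V_j$, in which $\partial$ and all of the products $a_{(n)}b$ have degree $0$. It is equipped with a graded homomorphism from $B$ to its centre, making $\V$ a graded free $B$-module.
\item[(b)] A second Lie conformal bracket $\{a_\lambda b\}$ on $(\V,\partial)$, of degree $-2$, such that $\{B_\lambda\V\}=0$ and
\begin{equation}\label{e:axioms}
[a_\lambda b]=\hbar\{a_\lambda b\},\qquad \{a_\lambda Y(b,z)c\}=e^{\lambda z}Y(\{a_\lambda b\},z)c+Y(b,z)\{a_\lambda c\}.
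\end{equation}
\item[(c)] A $B_0$-linear isomorphism of graded Poisson vertex algebras $\V/B_+\V\cong B_0\otimes P$.
\end{itemize}
If $\hbar=0$ then \eqref{e:axioms} says that $\V$ is a Poisson vertex algebra, which explains (c). If $\hbar$ is not a zero divisor then (b) just says that $[a_\lambda b]$ is divisible by $\hbar$. Isomorphisms of deformations are required to be $B$-linear and compatible with (b) and (c).

\subsection{The critical $W$-algebra as a chiral deformation}\label{ss:W}
Let $V$ be a vertex algebra with a conformal grading by $\frac12\Z_{\ge0}$. Let $K_jV$ be the span of the monomials $a^1_{(-n_1)}\cdots a^s_{(-n_s)}1$, with $n_i\ge1$, in which the conformal weights of the $a^i$ add up to at most $j/2$. This filtration is $\partial$-stable and satisfies
\begin{equation}\label{e:filt}
(K_iV)_{(n)}K_jV\subseteq K_{i+j}V\ \ (n\in\Z),\qquad (K_iV)_{(n)}K_jV\subseteq K_{i+j-2}V\ \ (n\ge0).
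\end{equation}
Its associated graded is isomorphic to that of Li's filtration \cite[\S2]{Ar2}.

Now let $W=W(\g,e)$ be the $W$-algebra at the critical level attached to the orbit of $e$ and its Dynkin grading. We need the following facts, for which see \cite[Theorem~1.1 and \S2]{Ar1}. First, $\gr W\cong\C[JS]$ as Poisson vertex algebras. Second, the centre $\z=\z(\g)$ of $W$ is freely generated as a differential algebra by elements $\Pi_1,\dots,\Pi_r$, where $\Pi_i$ has conformal weight $d_i$ and symbol $\pi_i$.

Let $\W_j$ be the part of $K_jW$ with conformal weights in $j/2+\Z$. Put $\W=\W(\g,e)=\bigoplus_j\W_j$, and let $\hbar\in\W_2$ be the vacuum vector. Then $\W/\hbar\W=\C[JS]$ and $\W/(\hbar-1)\W=W$. Regard $\Pi_i$ as an element of $\W_{2d_i}$ and put
$$\Zc=\Zc(\g)=\C[\hbar][\partial^k\Pi_i\mid 1\le i\le r,\ k\ge0].$$
By Lemma~\ref{L:jets} the $\pi_i^{(k)}$ form a regular sequence, so $\W$ is a graded free $\Zc$-module with $\W/\Zc_+\W=P$. Thus $\W$ is a chiral deformation of $X$ over $\Zc$. For a morphism of bases $\varphi:\Zc\to B$, the quotient $B\otimes_{\Zc}\W$ of the vertex algebra $B\otimes\W$ is a chiral deformation over $B$.

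Let $\V$ be a chiral deformation over $B$. A \emph{classifying map} for $\V$ is a graded homomorphism of vertex algebras $\psi:\W\to\V$ which preserves $\hbar$ and the second bracket, sends $\Zc$ into $B$, and induces the map $p\mapsto1\otimes p$ from $P$ to $B_0\otimes P$. By the graded Nakayama lemma, such a map induces an isomorphism $B\otimes_{\Zc}\W\cong\V$. The first part of Theorem~\ref{T:main} therefore says that \emph{every chiral deformation has exactly one classifying map}.

\section{Degrees of tensors on nilpotent slices}\label{S:tensors}

Our only analytic input is that $X^{\reg}$ is a hyperk\"ahler cone.

\begin{Theorem}[Kronheimer \cite{Kr}]\label{T:Kr}
The complex manifold $X^{\reg}$ has a hyperk\"ahler metric such that the generator $E$ of the Kazhdan action of $\mathbb R_{>0}$ satisfies $\nabla E=\operatorname{id}$, and the vector fields $qE$, for $q\in\HH$, integrate to an action of $\HH^\times$.
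\end{Theorem}

In more detail, \cite[Theorem~1]{Kr} identifies $X^{\reg}$ with a moduli space of framed instantons on $\mathbb R^4=\HH$ which are equivariant for left multiplication by $\operatorname{SU}_2$. This is a hyperk\"ahler submanifold of the full framed moduli space. The latter is a hyperk\"ahler cone on which $\HH^\times$ acts through right multiplication (cf.\ \cite{Ma}). The two actions commute, and dilation of $\mathbb R^4$ corresponds to the Kazhdan action.

\begin{Proposition}\label{P:bound}
A non-zero homogeneous $R$-linear map $\Omega_R^{\otimes k}\to P^w$ has degree at least $-k$. If $w>0$ then it has degree at least $1-k$.
\end{Proposition}

\begin{proof}
Since $P$ is a domain, the map remains non-zero on $X^{\reg}$. There $P^w$ is a vector bundle with a $\C^\times$-stable filtration whose quotients are the bundles $\bigotimes_i\operatorname{Sym}^{m_i}\Omega$ with $\sum_i i\,m_i=w$. We therefore obtain a non-zero section $\sigma$ of $T^{\otimes k}\otimes\Omega^{\otimes m}$ on $X^{\reg}$, of the same degree $\delta$ as the given map, with $m\ge1$ if $w>0$. It suffices to show that $\delta\ge m-k$.

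The equation $\nabla E=\operatorname{id}$ shows that $t\in\mathbb R_{>0}$ rescales the metric by $t^2$. Hence
\begin{equation}\label{e:norm}
|\sigma|(t\cdot s)=t^{\delta+k-m}|\sigma|(s)\qquad(s\in X^{\reg}).
\end{equation}
It also shows that $\nabla(qE)=q$ is parallel, so the curvature tensor vanishes when any argument is $qE$.

Choose $s$ with $\sigma(s)\neq0$ and let $u:\HH^\times\to X^{\reg}$ be its orbit map. The tangent spaces of the orbit are the quaternionic lines $\HH E$. So $u$ is a holomorphic immersion of the flat cone $\C^2\setminus\{0\}$, compatible with dilations, and $u^*T$ is a flat hermitian holomorphic bundle. As $\C^2\setminus\{0\}$ is simply connected, $u^*T$ has a unitary holomorphic frame. The components of $u^*\sigma$ in this frame extend over the origin by Hartogs' theorem. Thus \eqref{e:norm} is bounded as $t\to0$, and $\delta\ge m-k$.
\end{proof}

\begin{Corollary}\label{C:der}
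The algebra $R$ has no non-zero Poisson derivation of negative degree.
\end{Corollary}

\begin{proof}
By Proposition~\ref{P:bound} we need only consider a Poisson derivation $v$ of degree $-1$. Then $\alpha=\iota_v\omega$ is a closed form of degree $1$ on $X^{\reg}$, so $\alpha=d(\iota_{\eu}\alpha)$. By normality $\iota_{\eu}\alpha\in R_1$, and $R_1=0$.
\end{proof}

\section{Kodaira--Spencer classes on the arc space}\label{S:KS}

\subsection{Invariant classes}
Let $T^1=\operatorname{Ext}^1_R(\Omega_R,R)$, and put
$$M=T^1\otimes_RP=\bigoplus_{w\ge0}M^w,\qquad M^w=T^1\otimes_RP^w.$$
Explicitly, $M$ is the cokernel of the Jacobian matrix $(\partial\pi_i/\partial x_j):P^N\to P^r$. The class of $(g_1,\dots,g_r)$ has degree $\delta$ when each $g_i$ has degree $2d_i+\delta$.

A derivation of $R$ acts naturally on $T^1$ and on $P$, hence on $M$. The action of $\eu$ gives the degree. For $a\in R$ we let $a_{[0]}$ act on $M$ as the derivation $\{a,\cdot\}$ does. For $n\ge1$ the operator $a_{[n]}$ on $P$ is $R$-linear, and we let it act on the second factor of $M$. These operators depend only on the Poisson algebra $R$, and they make sense after completing at a point of $X$. Since the $\pi_i$ are Casimirs, they act on $(g_1,\dots,g_r)$ componentwise.

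Call an element of $M$ \emph{invariant} if it is killed by $a_{[n]}$ for all $a\in R$ and $n\ge0$. By the Leibniz rule it is enough to take $a=x_1,\dots,x_N$. The aim of this section is the following result.

\begin{Proposition}\label{P:inv}
If $w>0$ then $M^w$ has no non-zero invariant element of negative degree.
\end{Proposition}

\subsection{A Cohen--Macaulay property}
We shall use three standard facts.
\begin{itemize}
\item[(F1)] The $d\pi_i$ are linearly independent exactly at the regular elements of $\g$ \cite[Theorem~9]{Ko2}, and the non-regular elements have codimension $3$ \cite{Ve}.
\item[(F2)] An element at which $\pi_1,\dots,\pi_{r-1}$ vanish is nilpotent or regular semisimple \cite[\S9]{Ko1}.
\item[(F3)] The form $d\pi_r$ vanishes at every non-regular nilpotent element, and $d\pi_1,\dots,d\pi_{r-1}$ are linearly independent at a subregular one.
\end{itemize}
For the first half of (F3), note that the gradient of $\pi_r$ at a nilpotent element has weight $2(d_r-1)$ for its Dynkin grading. This is twice the height of the highest root, and it occurs as a weight only if all the Dynkin labels equal $2$. The second half follows because the adjoint quotient has rank $r-1$ at subregular elements \cite[\S8.3]{Slo}. The map $G\times S\to\g$ is smooth, so (F1) and (F3) also hold for the restrictions to $S$.

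\begin{Lemma}\label{L:CM}
No non-zero element of $M$ is supported in $\Sigma$.
\end{Lemma}

\begin{proof}
Consider the complex
$$0\longrightarrow\mathcal O_S^{\,r}\longrightarrow\Omega_S\longrightarrow T_S\longrightarrow\mathcal O_S^{\,r},$$
whose outer maps are given by the $d\pi_i$ and whose middle map is the Poisson tensor. (For $S=\g$ this complex goes back to Dixmier \cite{Di}.) Let $\T$ be the cokernel of the last map. By (F1) its support is the non-regular locus of $S$, which has codimension $3$. At a regular point the three maps have ranks $r$, $N-r$ and $r$. By the criterion of Buchsbaum and Eisenbud \cite{BE} the complex is a free resolution of $\T$. Hence $\T$ is Cohen--Macaulay of pure dimension $N-3$.

Fix $n\ge1$. Let $L$ be the quotient of $\T\otimes_{\C[S]}\C[J_nS]$ by all of the functions $\pi_i^{(k)}$ with $k\le n$, \emph{except} for $\pi_r$ and $\pi_r^{(1)}$. By (F2), a jet in the support of $L$ is based at a non-regular nilpotent element. By (F3), both omitted functions vanish at such a jet. So the support of $L$ is a proper closed subset of $J_nX$, and by Lemma~\ref{L:jets} its dimension is at most
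$$(n+1)(N-r)-1=\big((n+1)N-3\big)-\big((n+1)r-2\big).$$
The right hand side is the dimension of the Cohen--Macaulay module $\T\otimes\C[J_nS]$ minus the number of equations imposed. It follows that $L$ is Cohen--Macaulay, and that each of its associated primes has codimension exactly $1$ in $J_nX$. By Lemma~\ref{L:jets} none of them lies over $\Sigma$. Hence no non-zero element of $L$ is supported over $\Sigma$.

We claim that the two omitted functions annihilate $L$. By the previous paragraph it suffices to check this near a point of $X^{\sub}$. There $Y=\{\pi_1=\dots=\pi_{r-1}=0\}$ is smooth by (F3), with local coordinates $y_j$ say. The module $L$ lives on $J_nY$, and $\T|_Y\cong\mathcal O_Y/(\partial\pi_r/\partial y_j)_j$. On $J_nY$ we have
$$2d_r\,\pi_r=\sum_j\frac{\partial\pi_r}{\partial y_j}\,\eu(y_j),\qquad \pi_r^{(1)}=\sum_j\frac{\partial\pi_r}{\partial y_j}\,y_j^{(1)},$$
where the first equation holds because $\eu$ is tangent to $Y$. This proves the claim.

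Consequently $L=T^1\otimes_R\C[J_nX]$. This module contains $M^w$ for every $w\le n$, and $n$ was arbitrary.
\end{proof}

\subsection{Kleinian singularities}
Let $H\subset\operatorname{SL}_2$ be a non-trivial finite subgroup, and grade $\C^2/H$ by polynomial degree on $\C^2$. Then $\C^2/H$ is a hypersurface $z^2+F(x,y)=0$, where $x,y,z$ have degrees $a,b,\ell$ as follows.
$$\begin{array}{c|ccccc}
&\mathsf A_{\ell-1}&\mathsf D_m&\mathsf E_6&\mathsf E_7&\mathsf E_8\\ \hline
F&x^\ell+y^2&x^{m-1}+xy^2&x^4+y^3&x^3y+y^3&x^5+y^3\\
(a,b,\ell)&(2,\ell,\ell)&(4,2m-4,2m-2)&(6,8,12)&(8,12,18)&(12,20,30)
\end{array}$$
In each case $a+b=\ell+2$ and $a\le b\le\ell$. Up to a common scalar the brackets are $\{x,y\}=2z$, $\{y,z\}=F_x$ and $\{z,x\}=F_y$. Let $M_H$ denote the analogue of $M$ for this surface.

\begin{Lemma}\label{L:Klein}
If $w>0$ then $M_H^w$ has no non-zero invariant element of negative degree.
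\end{Lemma}

\begin{proof}
Put $\mu=\C[x,y]/(F_x,F_y)$ and $\Lambda=\mu[x^{(k)},y^{(k)},z^{(k)}\mid k\ge1]$. Up to a shift of degree by $2\ell$, the module $M_H$ is the quotient of $\Lambda$ by the elements $(z^2+F)^{(k)}$ with $k\ge2$. So let $g\in\Lambda$ be homogeneous of degree less than $2\ell$ and of jet weight $w$, with invariant image in $M_H$. We show that $g=0$. The involution $z\mapsto-z$ changes the sign of the bracket, so we may assume that $g$ is even or odd.

\smallskip
\textbf{Case 1: $g$ is even.} For degree reasons $g$ does not involve the $z^{(k)}$, and so
$$x_{[0]}g=2\sum_{k\ge1}\frac{\partial g}{\partial y^{(k)}}z^{(k)},\qquad y_{[0]}g=-2\sum_{k\ge1}\frac{\partial g}{\partial x^{(k)}}z^{(k)}.$$
These are odd elements of degree less than $3\ell$. The odd part of the kernel of $\Lambda\to M_H$ lies in degrees at least $3\ell$, so both sums vanish in $\Lambda$. Thus $g\in\mu$, and $g=0$ because $w>0$.

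\smallskip
\textbf{Case 2: $g$ is odd.} Suppose $g\neq0$. Then $g=\sum_{k=1}^Kc_kz^{(k)}$ with $c_K\neq0$, where the $c_k$ have degree less than $\ell$. Let
$$Q=\mu[x^{(k)},y^{(k)}\mid k\ge1]\big/(F^{(k)}\mid k\ge2)$$
be the quotient of $M_H$ by the $z^{(k)}$. All relations of $Q$, including $F_x$ and $F_y$, have degree at least $\ell$. So below degree $\ell$ it agrees with the polynomial ring in $x$, $y$ and their derivatives.

The image of $\{x_\lambda g\}$ in $Q[\lambda]$ is $-\sum_kc_k(\lambda+\partial)^kF_y$. Taking the coefficient of $\lambda^{K-1}$ gives $c_K\,\partial F_y=0$ in $Q$. Using $y$ in place of $x$ gives $c_K\,\partial F_x=0$. Hence the annihilator $\mathfrak a\subseteq Q$ of $\{\partial F_x,\partial F_y\}$ is non-zero in some degree less than $\ell$.

The group $1+t\C[[t]]$ acts on arcs by $u\cdot(x(t),y(t))=(u^ax(t),u^by(t))$. This induces a locally unipotent action on $Q$, which preserves the degree and fixes $\partial F_x$ and $\partial F_y$. Therefore $\mathfrak a$ contains a homogeneous fixed vector $c\ne0$ of degree less than $\ell$. As $a+b>\ell$, we can write $c$ as a polynomial in the $x^{(k)}$ plus a polynomial in the $y^{(k)}$, and each summand is fixed. The group is transitive on the series $x(t)$ with a given non-zero constant term, and likewise for $y(t)$. So $c\in\C[x,y]$.

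The part of $Q$ of jet weight one is free over $\mu$ on $x^{(1)}$ and $y^{(1)}$. Hence $c$ annihilates $F_{xx}$, $F_{xy}$ and $F_{yy}$ in $\mu$. Now $\mu$ is Gorenstein with socle in degree $2\ell-4$, so $cc'\ne0$ for some $c'\in\mu$ of degree greater than $\ell-4$. This $c'$ is non-zero in $\mu/(F_{xx},F_{xy},F_{yy})$. But that ring is zero in type $\mathsf A$. In types $\mathsf D_m,\mathsf E_6,\mathsf E_7,\mathsf E_8$ its top degree is $0,6,8,24$ respectively, whereas $\ell-4$ equals $2m-6,8,14,26$. This is a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{P:inv}}
Let $g\in M^w$ be invariant of degree $-d<0$, with $w>0$. The module $M$ vanishes on $X^{\reg}$. By Lemma~\ref{L:CM} it therefore suffices to show that $g$ vanishes in the completion of $M^w$ at each point $s\in X^{\sub}$.

The formal neighbourhood of $s$ in $X$ is Poisson isomorphic to that of the origin in $U\times\C^2/H$, for a symplectic vector space $U$ and some $H$ as above \cite[Lemma~1.3]{Na1}. Under this isomorphism $M$ becomes $\C[JU]\otimes M_H$, completed in each jet weight. Let $p_i,q_i$ be Darboux coordinates on $U$. Up to non-zero scalars, the operators $(p_i)_{[n]}$ and $(q_i)_{[n]}$ are the partial derivatives with respect to $q_i^{(n)}$ and $p_i^{(n)}$. By continuity they kill the germ $g_s$ of $g$. So $g_s$ lies in $M_H^w$, and it is invariant there.

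Let $\eu'$ be the Euler field of $U\times\C^2/H$, with linear functions on $U$ in degree $1$. Both $\eu$ and $\eu'$ give the bracket degree $-2$, so $\eu-\eu'$ is a Poisson vector field. It lifts to an $H$-invariant symplectic vector field on the formal neighbourhood of $0$ in $U\times\C^2$, and it is therefore Hamiltonian. Hence it kills $g_s$, and $\eu'g_s=-d\,g_s$. Now $g_s=0$ by Lemma~\ref{L:Klein}.\qed

\section{Universality and exceptional homomorphisms}\label{S:proofs}

In this section $(\g,e)$ is always a pair which is not exceptional.

\subsection{First order deformations}
Let $I$ be a $\C[\partial]$-module placed in a single degree $d>0$. Consider the base $\C\oplus I$, with $I^2=0$ and $\hbar=0$. A chiral deformation $\D$ over this base is a graded Poisson vertex algebra with an exact sequence
$$0\to I\otimes P\to\D\to P\to0.$$
Since $I$ is central, $\{a_\lambda\,\cdot\,\}$ acts on $I\otimes P$ through the second factor. A classifying map for $\D$ is the same as a graded Poisson vertex homomorphism $\psi:\C[JS]\to\D$ which lifts the projection to $P$ and sends each $\pi_i$ into $I$.

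\begin{Proposition}\label{P:first}
The deformation $\D$ has exactly one classifying map.
\end{Proposition}

\begin{proof}
\emph{Existence.} Choosing homogeneous lifts of the $x_j$ gives a graded homomorphism of differential algebras $\psi:\C[JS]\to\D$. Define $g_i\in I\otimes P$ and $v_{jk}(\lambda)\in(I\otimes P)[\lambda]$ by
$$g_i=\psi(\pi_i),\qquad\{\psi(x_j)_\lambda\psi(x_k)\}=\psi(\{x_j,x_k\})+v_{jk}(\lambda).$$
Skew-symmetry, together with the Leibniz rule applied to the Casimir $\pi_i$, gives
\begin{equation}\label{e:v}
v_{kj}(\lambda)=-v_{jk}(-\lambda-\partial),\qquad \{{x_j}_\lambda\,g_i\}=\sum_k\frac{\partial\pi_i}{\partial x_k}\,v_{jk}(\lambda).
\end{equation}

Expand the class of $(g_1,\dots,g_r)$ in $I\otimes M$ along a basis of $I$. The components have degree $-d$, and they are invariant by the second equation of \eqref{e:v}. By Proposition~\ref{P:inv} they lie in $M^0$. Changing the lifts of the $x_j$ changes $(g_1,\dots,g_r)$ by an arbitrary element, of the appropriate degree, in the image of the Jacobian matrix. So we may assume that $g_i\in I\otimes R$ for all $i$. The left hand side of the second equation of \eqref{e:v} is then independent of $\lambda$ and of jet weight $0$.

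Suppose that the highest power of $\lambda$ occurring in the $v_{jk}$ is $\lambda^n$ with $n>0$, and let $(\beta_{jk})$ be its matrix of coefficients. By \eqref{e:v} this matrix is symmetric or skew-symmetric, and $\sum_k(\partial\pi_i/\partial x_k)\beta_{jk}=0$. So $dx_j\otimes dx_k\mapsto\beta_{jk}$ defines a map $\Omega_R^{\otimes2}\to I\otimes P$. Its components along a basis of $I$ have degree $-2-d$, and they vanish by Proposition~\ref{P:bound}. This contradiction shows that the $v_{jk}$ do not depend on $\lambda$. The same argument, applied to their components of positive jet weight, shows that $v_{jk}\in I\otimes R$.

Let $\D^0$ be the subalgebra generated by $I$ and the $\psi(x_j)$, without taking derivatives. Since $g_i\in I\otimes R$, it is an extension of $R$ by $I\otimes R$. Since $v_{jk}\in I\otimes R$, the bracket of any two of its elements is independent of $\lambda$ and lies in $\D^0$. So $\D^0$ is a graded Poisson deformation of $R$ over $\C\oplus I$. It is defined over $\C\oplus I'$ for a finite dimensional subspace $I'\subseteq I$. Theorem~\ref{T:LNS} now provides a graded Poisson lift $\C[S]\to\D^0$ sending each $\pi_i$ into $I$. Its extension to a homomorphism of differential algebras $\C[JS]\to\D$ respects the brackets of generators, and so it is a classifying map.

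\emph{Uniqueness.} Let $\psi$ and $\psi'$ be classifying maps. Their difference restricts to a derivation $\delta:\C[S]\to I\otimes P$ with $\delta(\pi_i)\in I$. For $w>0$ the component of $\delta$ of jet weight $w$ kills the $\pi_i$. It therefore gives maps $\Omega_R\to P^w$ of degree $-d$, and these vanish by Proposition~\ref{P:bound}. Thus $\psi$ and $\psi'$ map $\C[S]$ into the same Poisson deformation $\psi(\C[S])+I\otimes R$ of $R$. By Theorem~\ref{T:LNS} we get $\delta(\pi_i)=0$. The components of $\delta$ are now Poisson derivations of $R$ of degree $-d$, and so $\delta=0$ by Corollary~\ref{C:der}.
\end{proof}

\subsection{The universal property}
We now prove the first part of Theorem~\ref{T:main}, by the usual induction along square zero extensions. Let $\V$ be a chiral deformation over $B$. For $d\ge0$ put $B(d)=B/B_{>d}$ and $\V(d)=\V/B_{>d}\V$. Since $\V(d)$ agrees with $\V$ in degrees at most $d$, it is enough to show that each $\V(d)$ has exactly one classifying map. For $d=0$ this holds by definition.

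Let $d>0$, let $\psi$ be the classifying map of $\V(d-1)$, and put $I=B_d$. By freeness the kernel of $\V(d)\to\V(d-1)$ is $I\otimes P$. Form the fibre product
$$\F=\W\times_{\V(d-1)}\V(d),$$
with all operations defined componentwise. It is an extension of $\W$ by $I\otimes P$.

As $\Zc$ is a free differential $\C[\hbar]$-algebra, the restriction of $\psi$ to $\Zc$ lifts to a morphism of bases $\varphi:\Zc\to B(d)$. We embed $\Zc$ centrally in $\F$ by $z\mapsto(z,\varphi(z))$, and put $\D=\F/\Zc_+\F$. The ideal $\Zc_+$ contains $\hbar$ and annihilates $I\otimes P$, and $\W$ is free over $\Zc$. Therefore $\D$ is a Poisson vertex algebra with an exact sequence
$$0\to I\otimes P\to\D\to P\to0.$$
Thus $\D$ is a chiral deformation over $\C\oplus I$. The natural map $\F\to\W\times_P\D$ is an isomorphism, because both sides are extensions of $\W$ by $I\otimes P$.

Homomorphisms $\W\to\V(d)$ lifting $\psi$ correspond to sections of $\F\to\W$, and hence to homomorphisms $\W\to\D$ lifting the projection to $P$. A lift of $\psi$ preserves $\hbar$ and sends $\Zc$ into $B(d)$ exactly when the corresponding map to $\D$ kills $\hbar$ and sends $\Zc_+$ into $I$. So classifying maps for $\V(d)$ are in bijection with classifying maps for $\D$. By Proposition~\ref{P:first} there is exactly one.\qed

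\begin{Remark}\label{R:graded}
Give $\W$ its conformal grading, with $\hbar$ in weight $0$. Suppose that $\V$ also has a conformal grading, compatible with the degree, the second bracket, the base and the identification (c), again with $\hbar$ in weight $0$. For $t\in\C^\times$ let $\sigma_t$ act on conformal weight $\Delta$ by $t^{2\Delta}$. If $\psi$ is the classifying map then so is $\sigma_t\psi\sigma_t^{-1}$. Hence $\psi$ preserves conformal weights.
\end{Remark}

\subsection{Quantizations and opers}
Let $A$ be a differential algebra. A \emph{chiral quantization of $X$ over $A$} is a vertex algebra $V$ with the following structure: an exhaustive $\partial$-stable filtration $(K_jV)_{j\ge0}$ satisfying \eqref{e:filt}, a central homomorphism $A\to K_0V$, and an $A$-linear isomorphism of graded Poisson vertex algebras $\gr V\cong A\otimes P$.

\begin{proof}[Proof of Corollary~\ref{C:main}]
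The Rees algebra $\bigoplus_j\epsilon^jK_jV$ is a chiral deformation over $A[\epsilon]$, where $\epsilon$ has degree $1$ and $\hbar=\epsilon^2$. Morphisms of bases $\Zc\to A[\epsilon]$ correspond to homomorphisms of differential algebras $\chi:\z\to A$. Applying Theorem~\ref{T:main} and setting $\epsilon=1$ gives the following statement.
\begin{itemize}
\item[$(*)$] Every chiral quantization over $A$ is isomorphic to $A\otimes_\z W$ for a unique $\chi:\z\to A$, through a unique isomorphism.
\end{itemize}
Part (i) is the case $A=\C$. In part (iii), the filtration of Section~\ref{ss:W} makes $V$ a chiral quantization. By Remark~\ref{R:graded} its character $\chi$ preserves conformal weights, so $\chi(\Pi_i)=0$ for all $i$. The corresponding quotient of $W$ is simple by \cite[Theorem~1.2]{Ar1}.

For part (ii), recall that $W$ is quasi-conformal: the operators $L_n$ with $n\ge-1$ on the BRST complex are defined at every level. They preserve the filtration and the centre, and they act on $P$. The construction of \cite[Chapter~19]{FB} therefore gives a filtered chiral algebra $W_C$ on $C$, a central subalgebra $\z_C$, and a coisson algebra $P_C$. The square root of the canonical bundle is needed for the half-integral weights. By a chiral quantization of $X$ on $C$ we mean a chiral algebra, filtered as in \eqref{e:filt}, with an isomorphism from its associated graded to $P_C$.

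By the Feigin--Frenkel theorem \cite{FF}, the horizontal sections of $\operatorname{Spec}\z_C$ are the $\g^\vee$-opers on $C$. Each of them gives a quotient of $W_C$ which is a chiral quantization. Suppose that $C$ is affine, with an \'etale coordinate $t$ and a square root of $dt$. Then a chiral algebra on $C$ is a vertex algebra with a central homomorphism from $A=(\C[C],\partial_t)$, and the required bijection is $(*)$. The general case follows by \'etale descent, because the isomorphisms in $(*)$ are unique.
\end{proof}

\subsection{The exceptional pairs}
Fix a row of Table~\ref{table}.

\begin{Lemma}\label{L:iso}
There is a graded Poisson isomorphism $\Nc_{e_0}\cong\Nc_e$. In the first four rows it can be chosen $\Gamma$-equivariant. Here $\Gamma$ fixes both $\mathfrak{sl}_2$-triples, and acts on $\g_0$ by inner automorphisms and on $\g$ by lifts of diagram automorphisms.
\end{Lemma}

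\begin{proof}
For the first three rows, \cite[\S\S8.7, 8.8]{Slo} gives a $\C^\times\times\Gamma$-equivariant isomorphism of the two surfaces. The two brackets have the same degree, so they are proportional, and the action of $\C^\times$ removes the scalar.

The isomorphisms in the fourth and fifth rows are \cite[Theorem~1.1]{AT}. In the fourth row, let $\gamma\in\operatorname{O}_{2n}$ and $\gamma_0\in\operatorname{Sp}_{2n-2}$ act by $-1$ on the first Jordan block and by $1$ on the second. The isomorphism matches the Poisson generators $\eta_i^{(2k)}$ and $\theta^{(k)}$ of the two slices \cite[Corollary~3.2]{AT}. By \cite[Proposition~4.11]{AT}, $\gamma$ fixes the $\eta_i^{(2k)}$ and negates the $\theta^{(k)}$. The proof counts the matrix units joining different blocks in the formulas for the generators. These formulas are the same in type {\sf C} \cite[\S4]{To}, so $\gamma_0$ acts by the same signs. (In particular this symmetry is induced by an element of $\operatorname{Sp}_{2n-2}$, in spite of the comment preceding \cite[Theorem~1.3]{AT}.)

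In the last row, both varieties are the hypersurface $u^2x+2uvy+v^2z+(xz-y^2)^3=0$, with $x,y,z$ of degree $2$ and $u,v$ of degree $5$ \cite[\S\S1, 10]{LNS}. Two symplectic forms of the same non-zero degree on a conical variety differ by a graded automorphism \cite[Theorem~3.1]{Na2}.
\end{proof}

We use this lemma to identify $\Nc_{e_0}$ with $X=\Nc_e$. No partner $(\g,e)$ is exceptional, so the second part of Theorem~\ref{T:main} follows from the first.

\begin{proof}[Proof of Theorem~\ref{T:exc}(1)]
The algebra $\W(\g_0,e_0)$ is a chiral deformation of $X$ over $\Zc(\g_0)$. Let $\psi:\W(\g,e)\to\W(\g_0,e_0)$ be its classifying map and let $\varphi:\Zc(\g)\to\Zc(\g_0)$ be the restriction of $\psi$. Then
\begin{equation}\label{e:bc}
\W(\g_0,e_0)\cong\Zc(\g_0)\otimes_{\Zc(\g)}\W(\g,e).
\end{equation}
Let $\bar\varphi:\C[\g]^G\to\C[\g_0]^{G_0}$ classify the Poisson deformation $\Ss_{e_0}$. By the uniqueness of classifying maps, the reduction of $\varphi$ modulo $\hbar$ is the map induced by $\bar\varphi$ on arc spaces.

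We claim that $\bar\varphi$ is surjective. As it is graded, it suffices to show that the Kodaira--Spencer map of $\Ss_{e_0}\to\g_0/\!/G_0$ at $0$ is injective. Near a subregular point of $X$, this family is isomorphic to the subregular slice of $\g_0$ up to a smooth factor. The Kodaira--Spencer map of that slice is injective by \cite[Theorem~8.7]{Slo}, and the claim follows.

By the graded Nakayama lemma $\varphi$ is surjective. So \eqref{e:bc} shows that $\psi$ is surjective, with kernel generated by $\ker\varphi$. It preserves conformal weights by Remark~\ref{R:graded}. Now set $\hbar=1$.
\end{proof}

\subsection{Equivariant deformations}
Suppose finally that we are in one of the first four rows. A chiral deformation $\V$ over $B$ is \emph{$\Gamma$-equivariant} if the action of $\Gamma$ on $P$ lifts to a $B$-linear action on $\V$. This is the analogue of the notion used in \cite{ACET,AT}.

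\begin{proof}[Proof of Theorem~\ref{T:exc}(2)]
Automorphisms of $\g$ fixing the triple act on the BRST complex. So $\Gamma$ acts on $\W=\W(\g,e)$, preserving $\Zc=\Zc(\g)$ and lifting the action on $P$. Let $\Zc_\Gamma$ be the quotient of $\Zc$ by the ideal generated by the elements $z-\gamma\cdot z$.

If $\V$ is $\Gamma$-equivariant with classifying map $\psi$, then $\gamma\psi\gamma^{-1}$ is also a classifying map, and so equals $\psi$. Hence $\Zc\to B$ factors through $\Zc_\Gamma$. Conversely, if it does so then $\Gamma$ acts on $B\otimes_{\Zc}\W$. Thus $\Zc_\Gamma\otimes_{\Zc}\W$ is the universal $\Gamma$-equivariant deformation.

Inner automorphisms of $\g_0$ act trivially on $\z(\g_0)$. So $\W(\g_0,e_0)$ is $\Gamma$-equivariant by Lemma~\ref{L:iso}, and $\varphi$ induces a surjection $\Zc_\Gamma\to\Zc(\g_0)$. Choose the generators $\Pi_i$ so that they span a $\Gamma$-stable subspace. Then $\Zc_\Gamma$ is the free differential $\C[\hbar]$-algebra on the invariant part of that subspace. In each of the four rows this part has dimension $\rank\g_0$. Modulo $\hbar$, our surjection is therefore induced on arc spaces by a surjection between two polynomial rings in $\rank\g_0$ variables. It is thus an isomorphism modulo $\hbar$. Both algebras are graded and free over $\C[\hbar]$, so $\Zc_\Gamma\cong\Zc(\g_0)$. Together with \eqref{e:bc}, this proves both assertions.
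\end{proof}

\begin{Remark}
In the first four rows $\g$ is simply laced, and the fixed subalgebra of its diagram automorphisms is $\g_0^\vee$. Theorem~\ref{T:exc}(2) therefore identifies $\operatorname{Spec}\z(\g_0)$ with the space of $\Gamma$-fixed $\g^\vee$-opers, that is, with $\g_0^\vee$-opers. We have not compared this identification with the one of Feigin and Frenkel. In the last two rows we have not determined the central generators of the kernel explicitly.
\end{Remark}

\begin{thebibliography}{ACET}
\bibitem[ACET]{ACET} F.~Ambrosio, G.~Carnovale, F.~Esposito and L.~Topley, \emph{Universal filtered quantizations of nilpotent Slodowy slices}, J. Noncommut. Geom. 18 (2024).
\bibitem[AT]{AT} F.~Ambrosio and L.~Topley, \emph{Equivariant deformation theory for nilpotent slices in symplectic Lie algebras}, arXiv preprint (2023).
\bibitem[Ar1]{Ar1} T.~Arakawa, \emph{$W$-algebras at the critical level}, Contemp. Math. 565 (2012); arXiv:1111.6329.
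\bibitem[Ar2]{Ar2} T.~Arakawa, \emph{A remark on the $C_2$-cofiniteness condition on vertex algebras}, Math. Z. 270 (2012).
\bibitem[BK]{BK} R.~Brylinski and B.~Kostant, \emph{Nilpotent orbits, normality, and Hamiltonian group actions}, J. Amer. Math. Soc. 7 (1994).
\bibitem[BE]{BE} D.~Buchsbaum and D.~Eisenbud, \emph{What makes a complex exact?}, J. Algebra 25 (1973).
\bibitem[BN]{BN} D.~Butson and S.~Nair, \emph{On the deformation theory of chiral quantizations}, arXiv:2606.27341.
\bibitem[CCG]{CCG} K.~Costello, T.~Creutzig and D.~Gaiotto, \emph{Higgs and Coulomb branches from vertex operator algebras}, J. High Energy Phys. (2019).
\bibitem[CDS]{CDS} T.~Creutzig, X.~Dai and B.~Song, \emph{Feigin--Semikhatov duality at the critical level}, arXiv:2607.02155.
\bibitem[Di]{Di} J.~Dixmier, \emph{Champs de vecteurs adjoints sur les groupes et alg\`ebres de Lie semi-simples}, J. Reine Angew. Math. 309 (1979).
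\bibitem[EM]{EM} L.~Ein and M.~Musta\c t\u a, \emph{Inversion of adjunction for local complete intersection varieties}, Amer. J. Math. 126 (2004).
\bibitem[EMY]{EMY} L.~Ein, M.~Musta\c t\u a and T.~Yasuda, \emph{Jet schemes, log discrepancies and inversion of adjunction}, Invent. Math. 153 (2003).
\bibitem[FF]{FF} B.~Feigin and E.~Frenkel, \emph{Affine Kac--Moody algebras at the critical level and Gelfand--Dikii algebras}, Internat. J. Modern Phys. A 7, Suppl.~1A (1992).
\bibitem[FB]{FB} E.~Frenkel and D.~Ben-Zvi, \emph{Vertex algebras and algebraic curves}, 2nd ed., Amer. Math. Soc., 2004.
\bibitem[GMS]{GMS} V.~Gorbounov, F.~Malikov and V.~Schechtman, \emph{Gerbes of chiral differential operators II}, Invent. Math. 155 (2004).
\bibitem[Ko1]{Ko1} B.~Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. 81 (1959).
\bibitem[Ko2]{Ko2} B.~Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. 85 (1963).
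\bibitem[Kr]{Kr} P.~Kronheimer, \emph{Instantons and the geometry of the nilpotent variety}, J. Differential Geom. 32 (1990).
\bibitem[LNS]{LNS} M.~Lehn, Y.~Namikawa and Ch.~Sorger, \emph{Slodowy slices and universal Poisson deformations}, Compos. Math. 148 (2012); arXiv:1002.4107.
\bibitem[Lo]{Lo} I.~Losev, \emph{Deformations of symplectic singularities and orbit method for semisimple Lie algebras}, Selecta Math. 28 (2022).
\bibitem[Ma]{Ma} A.~Maciocia, \emph{Metrics on the moduli spaces of instantons over Euclidean 4-space}, Comm. Math. Phys. 135 (1991).
\bibitem[Mu]{Mu} M.~Musta\c t\u a, \emph{Jet schemes of locally complete intersection canonical singularities}, with an appendix by D.~Eisenbud and E.~Frenkel, Invent. Math. 145 (2001).
\bibitem[Na1]{Na1} Y.~Namikawa, \emph{Poisson deformations of affine symplectic varieties}, Duke Math. J. 156 (2011).
\bibitem[Na2]{Na2} Y.~Namikawa, \emph{Equivalence of symplectic singularities}, Kyoto J. Math. 53 (2013).
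\bibitem[Pr]{Pr} A.~Premet, \emph{Special transverse slices and their enveloping algebras}, Adv. Math. 170 (2002).
\bibitem[Slo]{Slo} P.~Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math. 815, Springer, 1980.
\bibitem[To]{To} L.~Topley, \emph{One dimensional representations of finite $W$-algebras, Dirac reduction and the orbit method}, Invent. Math. 234 (2023).
\bibitem[Ve]{Ve} F.~Veldkamp, \emph{The center of the universal enveloping algebra of a Lie algebra in characteristic $p$}, Ann. Sci. \'Ecole Norm. Sup. 5 (1972).
\end{thebibliography}

\end{document}
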